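\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry,enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\cor}{\leadsto}
\newcommand{\fp}{\langle p\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conditions}[theorem]{Conditions}
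\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Invariants of correspondences of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haution compared the invariants of two complete varieties linked by a correspondence $X \cor Z$ of multiplicity prime to $p$, and deduced a lower bound for the canonical $p$-dimension. We remove the hypothesis on the multiplicity. We find the optimal bound for the index of $Z$ in terms of the multiplicity, the dimension of $Z$, and the Euler characteristics of coherent sheaves on $X$. It contains both Haution's inequality and Lichtenbaum's period-index bound for curves, and gives a sharp obstruction to compressions of any degree. In characteristic zero we prove a comparison of the same kind for every oriented homology theory. None of the constants depends on the dimension of $X$.
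\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a complete variety over a field $k$. Its index $n_X$ is the g.c.d.\ of the degrees of its closed points, and $d_X$ is the g.c.d.\ of the Euler characteristics of its coherent sheaves. More generally, a homology theory $H$ provides a subgroup $H_X(k)$ of $H(k)$, the image of $H(X)$.

Let $p$ be a prime. Assume that $X$ is regular, and let $X \cor Z$ be a correspondence of multiplicity prime to $p$. Haution proved that $H_X(k)$ is then contained in $H_Z(k)$ after localisation at $p$ \cite[Proposition~4.2]{Hau}. In characteristic different from $p$, he obtained the inequality
\begin{equation}
\label{eq:haution}
v_p(n_Z) \leq v_p(d_X) + \Big[\frac{\dim Z}{p-1}\Big]
\end{equation}
\cite[Proposition~4.7 and Theorem~5.1]{Hau}. The dimension of $X$ does not appear in \eqref{eq:haution}, and for this reason the case $Z \subset X$ bounds the canonical $p$-dimension of $X$ from below.

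In this paper we allow any multiplicity. For integers $v,z \geq 0$, put
\[
e_p(v,z)=
\begin{cases}
[z/(p-1)] & \text{if } v=0,\\
(z+1)v+v_p(z!) & \text{if } v \geq 1.
\end{cases}
\]

\begin{theoremA}
Let $X$ and $Z$ be complete varieties, with $X$ regular, and let $X \cor Z$ be a correspondence of multiplicity $m$. If $k$ has characteristic $p$, assume that $X$ is smooth and projective, and that $Z$ is regular and projective. Then
\[
v_p(n_Z) \leq v_p(d_X) + e_p(v_p(m),\dim Z).
\]
Equality occurs for all values of $p$, $v_p(m)$ and $\dim Z$.
\end{theoremA}

For $m$ prime to $p$ this is \eqref{eq:haution}. When $Z$ is a curve and $X$ a Severi-Brauer variety of divisors on $Z$, it is Lichtenbaum's theorem that the index of a curve divides twice the square of its period \cite{Lic} (see Example~\ref{ex:curves}).

Let $\cdim_p^v(X)$ be the least dimension of a closed subvariety $Z \subset X$ admitting a correspondence $X \cor Z$ whose multiplicity is not divisible by $p^{v+1}$. In characteristic different from $p$, Theorem~A yields
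\[
\cdim_p^v(X) \geq \frac{(p-1)\,(v_p(n_X)-v_p(d_X)-v)}{(p-1)v+1}.
\]
The case $v=0$ is the bound of \cite[Proposition~5.4]{Hau}; the sharp form for all $v$ is Corollary~\ref{cor:cdim}. Another consequence is that, in characteristic zero, a geometrically unirational field extension of any transcendence degree lowers the index of a variety only polynomially (Corollary~\ref{cor:unirational}).

Our second result extends the inclusion $H_X(k) \subset H_Z(k)$. The word ``oriented'' is explained in Definition~\ref{def:oriented}; it covers Quillen $K$-theory, Chow groups with coefficients in a cycle module, and algebraic cobordism.

\begin{theoremB}
Assume that $k$ has characteristic zero. Let $X$ be a smooth projective variety, $Z$ a projective variety of dimension $z$, and $X \cor Z$ a correspondence of multiplicity $m$. For every oriented homology theory $H$,
\[
\Big(m^{z+1}\prod_{p \mid m}p^{4z+2}\Big) \cdot H_X(k) \subset H_Z(k).
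\]
The exponent $z+1$ of $m$ cannot be lowered.
\end{theoremB}

The earlier estimates for general $m$ that we know of involve $\dim X$. One has $v_p(n_Z) \leq v_p(m)+v_p(d_X)+[\dim X/(p-1)]$ by \cite[Proposition~4.5 and Theorem~5.1]{Hau}, and Koll\'ar's degree formula \cite[Proposition~11]{Kol} shows that $d_Z$ divides $m^{\dim X+1}d_X$. By passing to a symmetric power of $Z$ one can replace $\dim X$ with $p^v\dim Z$, where $v=v_p(m)$. The resulting bound on $v_p(n_Z)$ is exponential in $v$, whereas the optimal one is linear. The degree formulas of \cite{Mer,Zai} are used to show that certain multiplicities are prime to $p$. The need for incompressibility statements in degree $p^v$ was recently pointed out, in connection with essential dimension, by Shukla \cite[\S10]{Shu}.

Haution's argument rests on the fact that the class $u$ of a cover of $X$ of degree prime to $p$ is invertible at $p$. When $p$ divides the degree, we produce a unit by iterating the operation $u \mapsto (\Psi(u)-u^p)/p$, where $\Psi$ lifts the Frobenius map. This operation goes back to Atiyah \cite{Ati} and Joyal \cite{Joy}, and the fact that it lowers $p$-adic valuations is a familiar tool for nilpotence theorems (see e.g.\ \cite{MNN}). What we add is that, by Riemann-Roch, each iteration costs only a factor $p^{\dim Z+1}$. In $K$-theory $\Psi$ is the Adams operation. In cobordism we build it from Vishik's symmetric operations \cite{Vis16}.

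Section~\ref{sect:corr} fixes the notation. Section~\ref{sect:frob} contains the iteration, and constructs $\Psi$ in the two cases. The inclusion of Theorem~B is proved in Section~\ref{sect:H}, and the inequality of Theorem~A in Section~\ref{sect:index}, which does not use cobordism. Optimality is established in Section~\ref{sect:examples}. Section~\ref{sect:fields} deals with the behaviour of the index under field extensions.

\section{Correspondences}
\label{sect:corr}
Varieties are integral, separated and of finite type over $k$. A \emph{correspondence} $X \cor Z$ consists of proper morphisms of varieties $X \leftarrow W \to Z$, where $W \to X$ is dominant and generically finite. Its \emph{multiplicity} is $[k(W):k(X)]$.

We write $K_0'$ and $K_0$ for the Grothendieck groups of coherent sheaves and of vector bundles. The integers $n_Y$ and $d_Y$ make sense for any non-empty proper scheme $Y$ over a field, and $d_Y$ divides $n_Y$. For a field extension $K/k$, the invariants of $Z_K$ are computed over $K$. If there is a correspondence $X \cor Z$ of multiplicity $m$, then
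\begin{equation}
\label{eq:div}
d_{Z_{k(X)}} \mid n_{Z_{k(X)}} \mid m.
\end{equation}
For $X$ regular and complete, $\cdim_p^0(X)$ is the canonical $p$-dimension of $X$ \cite[Corollary~4.12]{KM}. The function $e_p$ is non-decreasing in each variable.

We use Gabber's theorem in the following form \cite[Theorem~2.1]{IT}. If $Y$ is a complete variety and $k$ has characteristic different from $p$, there is a generically finite morphism of varieties $Y' \to Y$ of degree prime to $p$, where $Y'$ is smooth and projective over a finite extension of $k$ of degree prime to $p$.

\begin{lemma}
\label{lemm:cover}
Assume that $k$ has characteristic different from $p$, and let $Z$ be a proper $k$-scheme. There are finitely many morphisms $Z_i \to Z$, with $Z_i$ a regular projective variety of dimension $\leq \dim Z$, such that the map
\[
\bigoplus_i K_0'((Z_i)_K)\otimes \Zp \to K_0'(Z_K)\otimes\Zp
\]
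is surjective for every field extension $K/k$.
\end{lemma}
\begin{proof}
A finite algebra of dimension prime to $p$ over a field has a residue field of degree prime to $p$. The morphisms given by Gabber's theorem are finite and flat over a dense open subscheme. So by noetherian induction we can choose the $Z_i$ so that every point of $Z$ has a preimage whose residue degree is finite and prime to $p$. This property persists over $K$. Thus, for each integral closed subscheme $V \subset Z_K$, the image contains $[\Oc_V]$ modulo classes with support of smaller dimension. We conclude by induction on $\dim V$.
\end{proof}

\section{Rings with a Frobenius lift}
\label{sect:frob}
We consider a commutative $\Zp$-algebra $R$, a ring morphism $\epsilon\colon R \to \Zp$, and an additive map $\Psi \colon R \to R$, subject to the following conditions. We do not require $\Psi$ to be multiplicative.

\begin{conditions}
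\label{cond}
Every element of $\ker\epsilon$ is nilpotent, and for all $u \in R$,
\[
\epsilon(\Psi(u))=\epsilon(u) \quad\text{and}\quad \Psi(u)-u^p \in pR.
\]
\end{conditions}

\begin{lemma}
\label{lemm:delta}
Let $z,s,v\geq 0$ be integers, and $J$ an ideal of $R$ such that $p^z\Psi(J) \subset J$. Let $u \in R$ satisfy $v_p(\epsilon(u))=v$ and $p^su\in J$. Then $p^{s+(z+1)v} \in J$.
\end{lemma}
\begin{proof}
We use induction on $v$. If $v=0$, then $u$ is a unit. Otherwise choose $u'$ with $pu'=\Psi(u)-u^p$. The number $\epsilon(u')=(\epsilon(u)-\epsilon(u)^p)/p$ has valuation $v-1$, and
\[
p^{s+z+1}u'=p^z\Psi(p^su)-p^zu^{p-1}\cdot p^su \in J.
\]
The induction hypothesis applies to $u'$ and $s+z+1$.
\end{proof}

\subsection{The Grothendieck group}
\label{sect:K}
Let $X$ be a smooth projective variety, and let $R$ be the image of $\ch\colon K_0(X)\otimes\Zp \to \CH(X)\otimes\Qq$. Let $\epsilon$ be the component of codimension zero, and let $\Psi$ act by $p^i$ in codimension $i$. Then $\Psi\circ\ch=\ch\circ\psi^p$, where $\psi^p$ is the Adams operation. By the splitting principle, $\psi^p(a) \equiv a^p$ modulo $p$. Hence Conditions~\ref{cond} hold.

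\subsection{Algebraic cobordism}
\label{sect:omega}
Assume that $k$ has characteristic zero, and let $\Omega$ be the algebraic cobordism of \cite{LM}. For $V$ smooth and quasi-projective, the group $\Omega^r(V)$ is generated by the classes $[W \to V]$ of projective morphisms of codimension $r$, with $W$ a smooth variety. We put $A(V)=\Omega(V)\otimes\Zp$ and $\Ll=A(k)$. The ring $\Ll$ is torsion-free, and carries a formal group law $F$.

Let $t$ be a variable of degree one. We write $\ct$ for the constant term of a Laurent series in $t$. Put
\[
\fp=\frac{[p]_F(t)}{t} \in \Ll[[t]] \quad\text{and}\quad g=\frac{p}{\fp}=\sum_{j\geq 0}g_jt^j \in (\Ll\otimes\Qq)[[t]].
\]
Then $g_0=1$, and
\begin{equation}
\label{eq:g}
p^{[j/(p-1)]}g_j \in \Ll \quad\text{for all } j.
\end{equation}
Indeed, the series with constant term $1$ which satisfy \eqref{eq:g} form a group. This group contains $\fp/p$, because $[p]_F(t)$ is a power series in $t^p$ modulo $p$.

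For a vector bundle $E$ on $V$ with Chern roots $x_1,\dots,x_i$, put
\[
w(E)=\prod_{l=1}^i\prod_{a=1}^{p-1}\big(x_l+_F[a]_F(t)\big) \in A(V)[[t]].
\]
For $0<a<p$, the series $(x+_F[a]_F(t))/t$ is a unit of $\Ll[[t,x/t]]$. Therefore $w(E)$ is invertible in $A(V)((t))$, and
\begin{equation}
\label{eq:w}
w(E)^{-1}=\sum_{r=0}^{\dim V}t^{-(p-1)i-r}\gamma_r,
\end{equation}
where $\gamma_r$ is an $\Ll[[t]]$-linear combination of monomials of degree $r$ in the Chern classes of $E$.

By an \emph{operation} we mean a family of maps, in one or several variables and not necessarily additive, which commutes with pull-backs. We need three results.
\begin{enumerate}[label=(V\arabic*)]
\item \label{V1} There is an operation $\St\colon\Omega(V) \to A(V)((t))$ which is a ring morphism, multiplies degrees by $p$, and sends $c_1(L)$ to $c_1(L)w(L)$ for each line bundle $L$ \cite{Vis16}. By the Riemann-Roch theorem \cite{Pan}, for a smooth projective morphism $f$ with tangent bundle $T_f$ we have $\St(f_*\xi)=f_*(\St(\xi)\,w(T_f)^{-1})$.

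\item \label{V2} There is an operation $\Phi\colon\Omega(V)\to A(V)[t^{-1}]$ such that the series
\[
\eta(\xi):=\St(\xi)+\fp\,\Phi(\xi)
\]
belongs to $\xi^p+tA(V)[[t]]$ \cite[Theorem~7.1]{Vis16}.

\item \label{V3} An operation from $\Omega$ to $A$, in any number of variables, is determined by its values on products of projective spaces \cite[\S5]{Vis20}. These have torsion-free cobordism, so an identity between operations holds as soon as it holds modulo torsion.
\end{enumerate}

For $u \in \Omega^0(V)$, define
\[
\Psi(u)=u^p-p\ct\Phi(u).
\]
Multiplying the relation in \ref{V2} by $g$, we find that $\Psi(u)=\ct(g\St(u))$ modulo torsion. By \ref{V3}, the operation $\Psi$ is additive and takes values in $A^0(V)$. Moreover $\Psi(1)=1$. We extend $\Psi$ to $A^0(V)$ by linearity. The congruence $\Psi(u)\equiv u^p$ modulo $p$ persists, by Fermat's little theorem.

Now let $X$ be a smooth projective variety. Put $R=A^0(X)$, and let $\epsilon$ be the degree map. Each $u \in R$ agrees with $\epsilon(u)\cdot 1$ on a dense open subvariety \cite[Lemma~4.4.5]{LM}. It follows that $\epsilon\circ\Psi=\epsilon$, and that $\ker\epsilon$ consists of nilpotent elements \cite[\S3.3]{Hau}. Hence Conditions~\ref{cond} hold.

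\section{The subgroups $H_X(k)$ and $H_Z(k)$}
\label{sect:H}
In this section $k$ has characteristic zero, $X$ is a smooth projective variety, and $Z$ is a projective variety of dimension $z$. We keep the notation of \S\ref{sect:omega}. The first lemma is a Riemann-Roch formula for $\Phi$. Formulas of this type for products and closed embeddings are due to Vishik \cite{Vis16}; we include the proofs.

\begin{lemma}
\label{lemm:pole}
Let $Y \subset \Pp^M$ be a smooth closed subvariety, $\pi\colon X\times Y\to X$ the projection, and $\xi \in \Omega(X\times Y)$ a homogeneous element. Then
\[
\Phi(\pi_*\xi)-\pi_*\big(\Phi(\xi)\,w(T_Y)^{-1}\big) \in t^{-pM}A(X)[[t]].
\]
\end{lemma}
\begin{proof}
Write $\equiv$ for congruence modulo power series in $t$. For homogeneous elements $x,y$ (of the same degree in the first formula), we have
\begin{equation}
\label{eq:product}
\Phi(x+y)\equiv\Phi(x)+\Phi(y), \qquad \Phi(xy)\equiv\Phi(x)\St(y)+\eta(x)\Phi(y).
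\end{equation}
Indeed, by \ref{V2} both formulas hold after multiplication by $\fp$. They therefore hold modulo torsion, and \ref{V3} applies.

Let $L$ be a line bundle. As $\St(c_1(L))\equiv 0$, we have $\Phi(c_1(L))\equiv 0$ on a product of projective spaces, and hence on any smooth quasi-projective variety by pull-back. By \eqref{eq:product} and the splitting principle,
\begin{equation}
\label{eq:chern}
\Phi(xy)\equiv\Phi(x)\St(y) \quad\text{if $y$ is the top Chern class of a vector bundle.}
\end{equation}

We claim that, for a closed embedding $\iota\colon V\to V'$ of smooth quasi-projective schemes with normal bundle $N$, and $\xi \in \Omega(V)$ homogeneous,
\begin{equation}
\label{eq:embedding}
\Phi(\iota_*\xi)\equiv\iota_*\big(\Phi(\xi)\,w(N)\big).
\end{equation}
The zero section $\sigma\colon V\to\Pp(N\oplus 1)$ is cut out by a regular section of a vector bundle which restricts to $N$. So \eqref{eq:embedding} holds for $\sigma$, by \eqref{eq:chern}. In general let $B$ be the blow-up of $V'\times\mathbb{A}^1$ along $V\times 0$, and $j\colon V\times\mathbb{A}^1\to B$ the natural embedding. Consider the polar part of the difference of the two sides of \eqref{eq:embedding}, for $j$ and the pull-back of $\xi$. It vanishes outside of $V\times\mathbb{A}^1$. By localisation and homotopy invariance it equals $j_*\delta$, with $\delta$ pulled back from $V$. Restriction to the exceptional divisor $\Pp(N\oplus 1)$ gives $\sigma_*\delta=0$, so that $\delta=0$. Restriction to the fiber over $1\in\mathbb{A}^1$ now gives \eqref{eq:embedding}.

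By \eqref{eq:w}, the pole of $w(T_{\Pp^M})^{-1}$ has order at most $pM$. Applying \eqref{eq:embedding} to $X\times Y\to X\times\Pp^M$, we are thus reduced to the case $Y=\Pp^M$. By the projective bundle formula and \eqref{eq:product}, we may assume that $\xi=xh^l$, where $x\in\Omega(X)$ and $h=c_1(\Oc(1))$. Let $a \in \Omega(k)$ be the push-forward of $h^l$. By \ref{V1}, the pole of $\St(a)$ has order at most $pM$. So does that of $\Phi(a)$, because $\Ll$ is torsion-free. Modulo $t^{-pM}A(X)[[t]]$, the series $\Phi(\pi_*\xi)=\Phi(xa)$ is then equal to $\Phi(x)\St(a)$, by \eqref{eq:product}. The same is true of $\pi_*(\Phi(\xi)w(T_Y)^{-1})$, by \eqref{eq:chern} and \ref{V1}.
\end{proof}

For $0\leq i\leq z$, let $J_i\subset A^0(X)$ be the sum of the images of the push-forwards $A^i(X\times Y)\to A^0(X)$, where $Y$ runs over the smooth projective varieties of dimension $i$ admitting a morphism to $Z$. This is an ideal.

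\begin{lemma}
\label{lemm:psiJ}
Let $b=4z+2$. For $0 \leq i\leq z$ we have
\[
p^b\,\Psi(J_i)\subset\sum_{r=0}^i p^{\,b-i-[r/(p-1)]}J_{i-r}.
\]
\end{lemma}
\begin{proof}
Take $Y$ as above, $\xi\in\Omega^i(X\times Y)$ and $u=\pi_*\xi$. Embed $Y$ in $\Pp^M$, with $M=2z+1$, and write $w=w(T_Y)$. By \ref{V1} and \ref{V2},
\begin{equation}
\label{eq:E}
\eta(u)-\pi_*(\eta(\xi)w^{-1})=\fp\cdot\big(\Phi(u)-\pi_*(\Phi(\xi)w^{-1})\big).
\end{equation}
Let $G=\sum_{j\leq pM}p^bg_jt^j$. Since $pM/(p-1)\leq b$, this polynomial has coefficients in $\Ll$ by \eqref{eq:g}. The product $G\fp$ equals $p^{b+1}$ modulo $t^{pM+1}$. We multiply \eqref{eq:E} by $G$ and take constant terms. In view of Lemma~\ref{lemm:pole}, the result is
\[
p^b\,\Psi(u)=\ct\,\pi_*(\Theta\,w^{-1}), \quad\text{where } \Theta=G\,\eta(\xi)-p^{b+1}\Phi(\xi).
\]
We expand $w^{-1}$ using \eqref{eq:w}. The term of index $r$ involves only the coefficients of $t^j$ in $\Theta$ for $j\leq(p-1)i+r$. By \eqref{eq:g}, these are divisible by $p^{b-i-[r/(p-1)]}$. A monomial of degree $r$ in the Chern classes of $T_Y$ is a combination of classes $[Y'\to Y]$, with $Y'$ smooth and projective of dimension $i-r$. By the projection formula, the term of index $r$ therefore contributes, in degree zero, an element of $p^{b-i-[r/(p-1)]}J_{i-r}$.
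\end{proof}

\begin{theorem}
\label{th:omega}
Let $X\cor Z$ be a correspondence of multiplicity $m$, and let
\[
c=m^{z+1}\prod_{p\mid m}p^{4z+2}.
\]
Then $c\cdot 1\in\Omega^0(X)$ is an integral linear combination of classes $[W\to X]$, where $W$ is a smooth projective variety of dimension $\dim X$ admitting a morphism to $Z$.
\end{theorem}
\begin{proof}
It suffices to show that $c\in\sum_iJ_i$ for each prime $p$. We resolve the singularities of the image of the correspondence in $Z$, and then those of the correspondence. This gives smooth projective varieties $Y$ and $W$, and morphisms $X\leftarrow W\to Y\to Z$, such that $\dim Y\leq z$ and $W\to X$ is generically finite of degree $m$. The class $u=[W\to X]$ lies in $J_{\dim Y}$, and $\epsilon(u)=m$. If $p$ does not divide $m$, then $u$ is a unit and we are done.

Otherwise consider the ideal
\[
J=\sum_{i=0}^z p^{\,b-[(z-i)/(p-1)]}J_i.
\]
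Lemma~\ref{lemm:psiJ}, together with the inequalities $i\leq z$ and
\[
\Big[\frac{z-i}{p-1}\Big]+\Big[\frac{r}{p-1}\Big]\leq\Big[\frac{z-(i-r)}{p-1}\Big],
\]
shows that $p^z\Psi(J)\subset J$. Since $p^bu\in J$, Lemma~\ref{lemm:delta} gives $p^{b+(z+1)v_p(m)}\in J$.
\end{proof}

\begin{definition}
\label{def:oriented}
Let $H$ be a covariant functor from projective varieties to abelian groups. We call it \emph{oriented} if $H(V)$ is an $\Omega^0(V)$-module whenever $V$ is smooth, in such a way that
\[
[W\to V]\cdot H(V)\subset f_*H(W)
\]
for each morphism $f\colon W\to V$ of smooth projective varieties of the same dimension.
\end{definition}

This is a weak form of the projection formula. It holds for $\Omega$, for the groups $K_n'$ (through the morphism $\Omega\to K_0$), and for Chow groups with coefficients in a cycle module (through $\Omega\to\CH$).

\begin{corollary}
\label{cor:H}
In the situation of Theorem~\ref{th:omega}, we have $c\cdot H_X(k)\subset H_Z(k)$ for every oriented $H$.
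\end{corollary}
\begin{proof}
The group $c\cdot H(X)$ is contained in the sum of the images of the groups $H(W)$, and each map $H(W)\to H(k)$ factors through $H(Z)$.
\end{proof}

\section{Relations between $n_Z$ and $d_X$}
\label{sect:index}
The field $k$ is again arbitrary. By \eqref{eq:div}, the next statement implies the inequality of Theorem~A.

\begin{theorem}
\label{th:main}
Let $X$ and $Z$ be complete varieties, with $X$ regular. Put $z=\dim Z$ and $v=v_p(d_{Z_{k(X)}})$. Assume either that
\begin{enumerate}[label=(\roman*)]
\item \label{it:char} $k$ has characteristic different from $p$, or that
\item \label{it:smooth} $X$ is smooth and projective, and $Z$ is regular and projective.
\end{enumerate}
Then
\[
v_p(n_Z)\leq v_p(d_X)+e_p(v,z).
\]
\end{theorem}
\begin{proof}
We first reduce \ref{it:char} to \ref{it:smooth}. Take $X'\to X$ as in Gabber's theorem, with $X'$ smooth and projective over an extension $k'/k$ of degree prime to $p$. Since $X$ is regular, $v_p(d_{X'})\leq v_p(d_X)$ by \cite[Proposition~4.7]{Hau}. The valuation $v_p(d_{X'})$ is the same over $k$ and over $k'$. Moreover $v_p(n_{Z_{k'}})=v_p(n_Z)$ and $v_p(d_{Z_{k(X')}})\leq v$. Lemma~\ref{lemm:cover}, applied to $Z_{k'}$, provides a regular projective $k'$-variety $Z'$ of dimension $\leq z$, mapping to $Z_{k'}$, such that $v_p(d_{Z'_{k(X')}})\leq v$. As $n_{Z_{k'}}$ divides $n_{Z'}$, it suffices to treat $X'$ and $Z'$ over $k'$.

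Assume now \ref{it:smooth}. Let $\pi$ and $q$ be the projections of $X\times Z$ to $X$ and $Z$. These three schemes are regular and projective. We may therefore identify their groups $K_0$ and $K_0'$, and use the Grothendieck-Riemann-Roch theorem for $\pi$ and $q$ \cite[Theorem~18.3 and Corollary~18.3.1]{Ful}. Let $T_Z$ be the virtual tangent bundle of $Z$. Let $(R,\epsilon,\Psi)$ be as in \S\ref{sect:K}.

Choose $a\in K_0(X)$ with $\chi(X,a)=d_X$. Since $K_0'(X\times Z)\to K_0'(Z_{k(X)})$ is surjective, we can also choose $\xi\in K_0(X\times Z)$ such that $u=\ch(\pi_*\xi)\in R$ satisfies $v_p(\epsilon(u))=v$.

If $v=0$, we follow \cite{Hau}. The element $u$ is a unit, so that $\ch(a)=\ch(a')u$ for some $a'\in K_0(X)\otimes\Zp$. Then
\[
d_X=\chi(X,a'\cdot\pi_*\xi)=\chi\big(Z,q_*(\pi^*a'\cdot\xi)\big)\in d_Z\Zp.
\]
It remains to use the inequality $v_p(n_Z)\leq v_p(d_Z)+[z/(p-1)]$ of \cite[Theorem~5.1(iii)]{Hau}.

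Let $v\geq 1$. For $\zeta\in K_0(X\times Z)$ and $\gamma$ a polynomial with rational coefficients in the Chern classes of $T_Z$, put
\[
\langle\zeta,\gamma\rangle=\pi_*\big(\ch(\zeta)\cap q^*(\gamma\cap[Z])\big)\in\CH(X)\otimes\Qq.
\]
Let $\Lambda$ be the $\Zp$-module spanned by those elements $\langle\zeta,\gamma\rangle$ for which $\gamma$ has coefficients in $\Zp$. It is an $R$-module by the projection formula. Since $\pi_*$ lowers codimension by $z$, we have, for $\gamma$ homogeneous of degree $i$,
\begin{equation}
\label{eq:adams}
\Psi\langle\zeta,\gamma\rangle=p^{i-z}\langle\psi^p\zeta,\gamma\rangle.
\end{equation}
Thus $J=\Lambda\cap R$ is an ideal of $R$ such that $p^z\Psi(J)\subset J$.

The Riemann-Roch theorem for $\pi$, and \eqref{eq:adams}, give
\[
u=\sum_{i=0}^z\langle\xi,\Td_i(T_Z)\rangle \quad\text{and}\quad p^z\Psi(u)=\sum_{i=0}^z\langle\psi^p\xi,p^i\Td_i(T_Z)\rangle.
\]
The polynomial $p^{[i/(p-1)]}\Td_i$ has coefficients in $\Zp$ \cite[Lemma~1.7.3]{Hir}, hence so does $p^i\Td_i$. Therefore $p^zu$ and $p^z\Psi(u)$ belong to $J$. The element $u'=(\Psi(u)-u^p)/p$ of $R$ then satisfies $p^{z+1}u'\in J$ and $v_p(\epsilon(u'))=v-1$. By Lemma~\ref{lemm:delta},
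\begin{equation}
\label{eq:constant}
p^{(z+1)v}\in\Lambda.
\end{equation}

Consider the linear form $\lambda(x)=\deg(\ch(a)\Td(T_X)\,x)$ on $\CH(X)\otimes\Qq$. We have $\lambda(1)=d_X$. By the Riemann-Roch theorem for $q$,
\[
\lambda\langle\zeta,\gamma\rangle=\deg\big(\gamma\ch(\beta)\cap[Z]\big), \quad\text{where } \beta=q_*(\pi^*a\cdot\zeta)\in K_0(Z).
\]
For $j\leq z$, the class $z!\ch_j(\beta)$ is a polynomial with integral coefficients in the Chern classes of $\beta$. It follows that $z!\,\lambda(\Lambda)\subset n_Z\Zp$. By \eqref{eq:constant}, we get $z!\,p^{(z+1)v}d_X\in n_Z\Zp$.
\end{proof}

\begin{corollary}
\label{cor:cdim}
Let $X$ be a complete regular variety over a field of characteristic different from $p$. For every $v\geq 0$,
\[
v_p(n_X)-v_p(d_X)\leq e_p\big(v,\cdim_p^v(X)\big).
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:main} to a subvariety $Z\subset X$ which realises $\cdim_p^v(X)$, and note that $n_X$ divides $n_Z$.
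\end{proof}

The bound displayed in the introduction follows, since $e_p(v,z)\leq(z+1)v+z/(p-1)$.

\section{Examples}
\label{sect:examples}
We now prove the optimality statements. Two cases of Theorem~A are easy. For $z=0$, take for $X$ a point and for $Z$ the spectrum of a field extension of degree $p^v$. For $v=0$, take for $X=Z$ the product of a projective space with the Severi-Brauer varieties of $[z/(p-1)]$ independent generic symbol algebras of degree $p$. The next proposition covers the other cases. Its second formula shows that the exponent $z+1$ in Theorem~B is optimal, already for $H=K_0'$.

\begin{proposition}
\label{prop:sharp}
Let $v,z\geq 1$. Over a suitable field of characteristic zero, there are smooth projective varieties $X$ and $Z$, with $\dim Z=z$, and a correspondence $X\cor Z$ of multiplicity $p^v$, such that
\[
v_p(n_Z)-v_p(d_X)=e_p(v,z) \quad\text{and}\quad v_p(d_Z)-v_p(d_X)\geq(z+1)v.
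\]
\end{proposition}
\begin{proof}
Let $m=p^v$, and let $s\geq vz(z+1)/2$ be a large integer. Over the field $k_0=\mathbb{C}(x_1,y_1,\dots,x_s,y_s)$, let $D$ be the tensor product of the symbol algebras $(x_i,y_i)_m$. Its degree is $N=m^s$, and $\ind(D^{\otimes l})=(m/\gcd(m,l))^s$. This index is divisible by $p^s$ unless $m$ divides $l$. Let $P$ be the Severi-Brauer variety of $D$. We denote by a bar the extension of scalars to an algebraic closure. By \cite[\S8, Theorem~4.1]{Qui}, the image of $K_0(P)$ in $K_0(\overline{P})$ is spanned by the classes
\begin{equation}
\label{eq:quillen}
\ind(D^{\otimes l})\cdot[\Oc(l)], \quad 0\leq l<N.
\end{equation}

\emph{The variety $Z$.} The line bundle $\Oc(N)$ is defined over $k_0$. Put $r=N-1-z$. Let $k$ be the function field of the affine space $H^0(P,\Oc(N))^r$, and let $Z\subset P_k$ be the generic complete intersection of $r$ sections of $\Oc(N)$. By Bertini's theorem it is smooth and geometrically integral, of dimension $z$ and degree $\Delta=N^r$. The universal complete intersection is a vector bundle over $P$. By homotopy invariance and localisation, the map $K_0(P)\to K_0(Z)$ is therefore surjective.

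Let $Q(h)=h/(1-e^{-h})$. The number $\chi(\overline{Z},\Oc(l))/\Delta$ is the coefficient of $h^z$ in $e^{lh}Q(h)^NQ(Nh)^{-r}$. Taking logarithms, we see that $Q(h)^NQ(Nh)^{-r}$ tends $p$-adically to $1$ modulo $h^{z+1}$ when $s$ grows. So for large $s$ we have
\begin{equation}
\label{eq:hilbert}
\chi(\overline{Z},\Oc(l))\in\Delta\cdot\Big(\frac{l^z}{z!}+m^z\Zp\Big) \quad\text{for all } l\in\Zz.
\end{equation}
Since $s\geq vz$, it follows from \eqref{eq:quillen} and \eqref{eq:hilbert} that
\begin{equation}
\label{eq:dZ}
v_p(d_Z)\geq v_p(\Delta)+vz-v_p(z!).
\end{equation}

\emph{The index of $Z$.} The class of a closed point of $Z$ is the restriction of an element of $K_0(P)$. Write the image of this element in $K_0(\overline{P})$ as $\sum_jb_jy^j$, where $y=[\Oc(1)]-1$. The Hilbert polynomial of a point is constant. Hence $b_j=0$ for $j<z$, and the degree of the point is $b_z\Delta$. By \eqref{eq:quillen}, there are integers $f_i$ such that
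\[
\sum_jb_jy^j\equiv\sum_if_i\big((1+y)^m-1\big)^i \pmod{p^s}.
\]
On the right, the coefficient of $y^j$ is the sum of $m^jf_j$ and of an integral combination of the $f_i$ with $i<j$. By induction, $v_p(f_j)\geq s-vj(j+1)/2$ for $j<z$. These $f_j$ are thus divisible by $m^z$, and so is $b_z$. This proves that
\begin{equation}
\label{eq:nZ}
v_p(n_Z)\geq v_p(\Delta)+vz.
\end{equation}

\emph{The variety $X$.} Let $X\to\Sym^mZ$ be a projective resolution of singularities which is an isomorphism over the smooth locus. The morphism $Z\times\Sym^{m-1}Z\to\Sym^mZ$ induces a correspondence $X\cor Z$ of multiplicity $m$.

The line bundle $\Oc(1)^{\boxtimes m}$ descends to a line bundle $L$ on $\Sym^m\overline{Z}$. The obstruction to the Galois descent of $\Oc(1)$ is the Brauer class $\pm[D]$, so the obstruction for $L$ is $\pm m[D]=0$. Thus $L$ is defined over $k$. Put $\chi=\chi(\overline{Z},\Oc(1))$. The cohomology of $L$ is the $m$-th graded symmetric power of that of $\Oc(1)$. Since quotient singularities are rational,
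\[
\chi(X,L)=\binom{\chi+m-1}{m}=\frac{\chi}{m}\prod_{i=1}^{m-1}\frac{\chi+i}{i}.
\]
By \eqref{eq:hilbert} we have $v_p(\chi)=v_p(\Delta)-v_p(z!)$, which is at least $v$ for large $s$. Each factor $(\chi+i)/i$ is then a unit of $\Zp$, and we obtain
\[
v_p(d_X)\leq v_p(\Delta)-v_p(z!)-v.
\]
The proposition follows by comparing this with \eqref{eq:dZ}, \eqref{eq:nZ} and Theorem~\ref{th:main}.
\end{proof}

Corollary~\ref{cor:cdim} is sharp as well.

\begin{proposition}
Let $v,z\geq 1$. Over a suitable field of characteristic zero, there is a smooth projective variety $X'$ such that
\[
\cdim_p^v(X')=z \quad\text{and}\quad v_p(n_{X'})-v_p(d_{X'})=e_p(v,z).
\]
\end{proposition}
\begin{proof}
We keep $k$, $m$, $X$ and $Z$ as in the previous proof. Let $K=k(Z)$. The smooth variety $Z_K$ has a rational point, hence a $K[[t]]$-point with non-zero tangent vector. The $m$ conjugates of this point over $K((t^m))$ are distinct. They define a $K((t^m))$-point of the smooth locus of $\Sym^mZ$, hence of $X$. As $X$ is complete, it has a $K$-point. In other words, there is a rational map $Z\dashrightarrow X$.

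Embed $Z$ in a projective space $\Pp^M$. Choose a multiple $e$ of $n_Z$ such that the homogeneous ideal of $Z$ is generated in degrees $\leq e$. After a linear embedding we may assume that $M\geq e$ and $M>2z$. Let $T$ be the generic hypersurface of degree $e$ containing $Z$; it is defined over a purely transcendental extension $k'/k$. It is smooth outside of $Z$ by Bertini's theorem. It is smooth along $Z$ because the conormal bundle of $Z$, twisted by $\Oc(e)$, is globally generated of rank $>z$. Since $e\leq M$, we have $\chi(T,\Oc_T)=1$.

Over $\Pp^M-Z$, the universal hypersurface is a vector bundle. Therefore $\CH_0(T)$ is generated by $\CH_0(Z_{k'})$ and the class of a linear section. As $n_{Z_{k'}}=n_Z$ divides $e$, we get $n_T=n_Z$.

Let $X'=X_{k'}\times T$. Then $d_{X'}$ divides $d_X$, and $n_Z$ divides $n_{X'}$. Hence $v_p(n_{X'})-v_p(d_{X'})\geq e_p(v,z)$. The rational map $Z_{k'}\dashrightarrow X'$ is birational onto a closed subvariety $Z'$. The correspondence $X\cor Z$ dominates $Z$, and so induces a correspondence $X'\cor Z'$ of multiplicity $m$. Thus $\cdim_p^v(X')\leq z$. Since $e_p(v,-)$ is strictly increasing, Corollary~\ref{cor:cdim} turns both inequalities into equalities.
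\end{proof}

\section{Index reduction over function fields}
\label{sect:fields}
Let $K/k$ be a finitely generated field extension, in characteristic different from $p$. Following \cite[Definition~7.1]{Hau}, we put $d_p(K/k)=v_p(d_X)$, where $X$ is any regular projective variety whose function field is a finite extension of $K$ of degree prime to $p$. The reduction of the index over $K$ is bounded in \cite[Propositions~7.6 and~7.7]{Hau} in terms of the transcendence degree of $K/k$. The following bound does not involve it.

\begin{proposition}
\label{prop:field}
For every complete variety $Z$,
\[
v_p(n_Z)\leq d_p(K/k)+e_p\big(v_p(d_{Z_K}),\dim Z\big).
\]
\end{proposition}
\begin{proof}
With $X$ as above, $d_{Z_{k(X)}}$ divides $d_{Z_K}$, and Theorem~\ref{th:main} applies.
\end{proof}

\begin{corollary}
\label{cor:unirational}
Assume that $k$ has characteristic zero. Let $K$ be the function field of a smooth projective variety which is geometrically rationally connected (for instance geometrically unirational). Then for every complete variety $Z$ of dimension $z$,
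\[
n_Z \ \text{ divides } \ (n_{Z_K})^{z+1}\prod_pp^{[z/(p-1)]}.
\]
\end{corollary}
\begin{proof}
We have $d_p(K/k)=0$ for all $p$ by \cite[Proposition~6.4]{Hau}. Moreover $d_{Z_K}$ divides $n_{Z_K}$, and $v_p(z!)\leq[z/(p-1)]$.
\end{proof}

\begin{example}[Curves]
\label{ex:curves}
Let $C$ be a smooth, projective, geometrically integral curve over any field. Its period $\rho$ is the least positive degree of a rational point of its Picard scheme. Take such a point of degree $a\rho$, with $a$ large and prime to $p$. The associated linear system is a Severi-Brauer variety $X$. We have $d_X=1$, and $C_{k(X)}$ carries a divisor of degree $a\rho$. Theorem~\ref{th:main}~\ref{it:smooth}, for all $p$, shows that $n_C$ divides $2\rho^2$, and divides $\rho^2$ when $\rho$ is even. These bounds are due to Lichtenbaum \cite{Lic}.
\end{example}

\begin{remark}
Three points are left open. We do not treat singular $Z$ in characteristic $p$. We make no claim of optimality for the exponent $4z+2$ in Theorem~B. Finally, $d_X$ is large in the examples of Proposition~\ref{prop:sharp}, so they do not show that Corollary~\ref{cor:unirational} is sharp. Can its exponent $z+1$ be lowered when $z\geq 2$?
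\end{remark}

\end{document}
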